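\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\|#1\|}

\title{The geodesic distance on $\SL(3)$ and $\GL(n)$:\\ a logarithmic maximization formula and the cut locus}
\author{Claude}
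\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the geodesic distance between arbitrary matrices in $\GL^+(3,\R)$ and $\SL(3)$ for the left-invariant metrics $\mu\norm{\sym\xi}_F^2+\mu_c\norm{\skw\xi}_F^2$ with $0<\mu_c\le\mu$, which include the canonical metric. A geodesic from the identity is shortest exactly until its polar factor becomes a rotation by $\pi$. Off this cut locus, the squared distance is the value of an explicit function of one rotation at its only critical point. In any dimension, over $\R$ and $\C$ and for all $\mu,\mu_c>0$, we prove
\[
\dist^2(I,Z)=\max_{Q^*Q=I}\Big\{\mu\Re\tr(\log Q^*Z)^2+\frac{\mu\mu_c}{\mu+\mu_c}\norm{\log Q}_F^2\Big\}
\]
whenever the polar factor of $Z$ rotates by less than $\pi\mu/(\mu+\mu_c)$, however large the stretch. This angle is a sharp threshold. Below it, polynomially many Newton steps find the shortest geodesic. Above it, computing the distance is NP-hard.
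\end{abstract}

\section{Introduction}

Let $Z=U_pH$ be the polar decomposition of an invertible matrix. Neff, Nakatsukasa and Fischle \cite{NNF} showed that $Q=U_p$ minimizes $\norm{\Log Q^*Z}$ over all unitary $Q$ and all logarithms, in the spectral norm and, for $n\le3$, in the Frobenius norm. This was extended to all $n$ and all unitarily invariant norms in \cite{LNN}.

The question came from nonlinear elasticity. There one equips $\SL(3)$ with the left-invariant Riemannian metric
\begin{equation}\label{metric}
g_Z(\xi,\xi)=\mu\norm{\sym(Z^{-1}\xi)}_F^2+\mu_c\norm{\skw(Z^{-1}\xi)}_F^2,\qquad \mu,\mu_c>0,
\end{equation}
and measures strain by the distance from $Z$ to $\SO(3)$. This distance is $\sqrt\mu\,\norm{\log H}_F$, the norm of the Hencky strain \cite{NEM,KS}. As pointed out in \cite{NNF}, the minimum over all rotations could be found although the distance from $Z$ to a \emph{given} rotation was unknown. By left-invariance, finding the latter is the same as finding the distance between two arbitrary matrices. That is the subject of this paper.

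\subsection{The distance problem and results}

Let $G$ be $\GL^+(n,\R)$ or $\GL(n,\C)$, and let $K$ be $\SO(n)$ or $\U(n)$, respectively. We scale \eqref{metric} so that $\mu=1$ and put
\[
\omega=\frac{\mu_c}{\mu},\qquad c=\frac{\mu_c}{\mu+\mu_c},\qquad d(Z)=\dist(I,Z).
\]
Then $\dist(Z_1,Z_2)=d(Z_1^{-1}Z_2)$. The group $\GL^+(n,\R)$ is the Riemannian product of a line and $\SL(n)$. Hence all results restrict to $\SL(n)$, and a separate bulk modulus only adds a multiple of $(\log\det Z)^2$ to $d(Z)^2$.

The geodesics starting at $I$ are the curves
\begin{equation}\label{geod}
\gamma_X(t)=e^{tX}e^{tY},\qquad Y=-\tfrac1c\skw X,
\end{equation}
see \cite{Mielke,ALRV,MN}. The equation $\gamma_X(1)=Z$ is transcendental and may have infinitely many solutions, and the difficulty is to identify the shortest one. The points at which geodesics from $I$ cease to be shortest form the \emph{cut locus}. Our answers depend on the \emph{polar angle} $\phi(Z)\in[0,\pi]$, the largest modulus of the argument of an eigenvalue of $U_p$.

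Consider first $G=\GL^+(3,\R)$. Here $U_p$ is the rotation by $\phi=\phi(Z)$ about a unit vector $a_U$. Call $R\in\SO(3)$ \emph{admissible} if $HR$ has no negative eigenvalue. If $R$ is the rotation by $\alpha\in[0,\pi]$ about $a_R$, set
\begin{equation}\label{F}
F_Z(R)=\tr(\log HR)^2+8c\arccos^2\Big(\cos\frac\alpha2\cos\frac\phi2+\sin\frac\alpha2\sin\frac\phi2\,\langle a_R,a_U\rangle\Big).
\end{equation}
For $\phi=\pi$ either orientation of $a_U$ may be used. Our main result is the following.

\begin{theorem}\label{thm3}
Let $G=\GL^+(3,\R)$ and $\mu_c\le\mu$.
\begin{itemize}
\item[(a)] The cut locus of $I$ is $\{Z:\phi(Z)=\pi\}$. Thus every geodesic from $I$ is shortest exactly until its polar factor first becomes a half-turn.
\item[(b)] For every $Z\in G$,
\[
d(Z)^2=\sup\{F_Z(R): R\text{ admissible}\}.
\]
If $\phi(Z)<\pi$, then $F_Z$ has exactly one critical point $R$, and it is the maximizer. The unique shortest geodesic from $I$ to $Z$ is $\gamma_X$ with $X=U_p\log(HR)\,U_p^T$.
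\end{itemize}
If $\mu_c>\mu$, then (a) fails, because rotations by $\pi\mu/\mu_c$ are cut points. Statement (b) still holds for every $Z$ with
\begin{equation}\label{extra}
\phi(Z)<\pi\frac{\mu}{\mu_c}\qquad\text{or}\qquad \log\frac{\sigma_1(Z)}{\sigma_2(Z)}\,\log\frac{\sigma_2(Z)}{\sigma_3(Z)}\ge2\pi^2 .
\end{equation}
\end{theorem}

In general dimension the decisive angle is
\[
\rho_*=\pi(1-c)=\frac{\pi\mu}{\mu+\mu_c},
\]
which equals $\pi/2$ for the canonical metric $\mu=\mu_c$.

\begin{theorem}\label{thmn}
For all $n$, all $\mu,\mu_c>0$ and all $Z\in G$,
\begin{equation}\label{max}
d(Z)^2\ge\max_{Q\in K}\Big\{\Re\sum_{j=1}^n\log^2\lambda_j(Q^*Z)+c\,\norm{\log Q}_F^2\Big\}.
\end{equation}
If $\phi(Z)<\rho_*$, then equality holds and $Z$ is not a cut point. In this case the equation
\begin{equation}\label{eqY}
\skw\log(Ze^{-Y})+cY=0
\end{equation}
has exactly one solution $Y$ in the Lie algebra of $K$ with $\norm Y_2<\pi$. The maximum is attained at $Q=e^Y$, and the shortest geodesic is $\gamma_X$ with $X=\log(Ze^{-Y})$.
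\end{theorem}

The choice $Q=U_p$ in \eqref{max} already gives $d(Z)\ge\norm{\log H}_F$, which is the known lower bound for the distance to $\SO(n)$. Proposition~\ref{newton} shows that \eqref{eqY} can be solved in polynomially many Newton steps. The last theorem shows that $\rho_*$ cannot be increased, and that no efficiently computable formula covers all $n$ and $Z$ unless P${}={}$NP.

\begin{theorem}\label{thmhard}
Fix $\mu,\mu_c>0$ and $\rho>\rho_*$.
\begin{itemize}
\item[(a)] For every $n\ge4$ there are cut points $Z\in\SL(n)$ with $\phi(Z)<\rho$.
\item[(b)] Let $\mu_c/\mu$ be rational. Given $n$ and a rational $Z\in\SL(n)$ with $\phi(Z)<\rho$, it is NP-hard to compute $d(Z)$ to within $n^{-11}$. This remains true if $\norm{\log H}_F$ is polynomially bounded in $n$.
\end{itemize}
Both statements hold in $\GL^+(n,\R)$ and in $\GL(n,\C)$.
\end{theorem}

Section~\ref{plane} proves an inequality for curves of $2\times2$ matrices, and Section~\ref{prep} proves the basic lower bound. Theorems~\ref{thmn}, \ref{thm3} and \ref{thmhard} follow in Sections~\ref{general}, \ref{three} and \ref{sharp}.

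\emph{Notation.} We write $\sym X$ and $\skw X$ for the Hermitian and skew-Hermitian parts, $\lambda_j$ for eigenvalues, and $\sigma_1\ge\sigma_2\ge\cdots$ for singular values. The symbol $\log$ is the principal logarithm, with $\log(-1)=i\pi$, and $\tr(\log X)^2$ is the trace of the square. We put $\theta(X)=\max_j|\Im\lambda_j(X)|$, so that $\theta(X)\le\norm{\skw X}_2$. Further, $\ad X=[X,\cdot\,]$ and $J=\big[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\big]$. Integrals are taken over $[0,1]$.

\subsection{Motivation and earlier work}

Besides its role as a strain measure, $d$ serves as a dissipation distance in finite elastoplasticity \cite{Mielke,HMM}. Its shortest geodesics are also what is needed to interpolate matrix data, where the lack of a formula for the Riemannian logarithm is noted in \cite{Zimmermann}.

For $\SL(2)$ the problem is solved: see Hackl, Mielke and Mittenhuber \cite{HMM}, and Podobryaev and Sachkov \cite{PS}, who found the cut locus for all parameters. For $n\ge3$ we know only of the distance to $\SO(n)$ \cite{NEM,KS} and of special cases such as those in \cite{MN}. Tangent asymptotics for related sub-Riemannian distances are studied in \cite{BHY}.

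Several ideas used below have predecessors. Bounding distances through a triangular factorization is familiar from symmetric spaces and Kostant's convexity theorem \cite{Kostant}. Here we adapt the factorization to the Schur form of $X$ and keep its unitary factor. Formula \eqref{max} is analogous to the supremum formula of Li \cite{Li} and Li and Zhang \cite{LZ} on step-two nilpotent groups. Finding cut points by a reflection is the method of Maxwell points used in \cite{PS}.

\section{Prelude in the plane}\label{plane}

The following lemma is a form of the classical fact that short timelike geodesics in anti-de Sitter space $\SL(2)$ maximize proper time.

\begin{lemma}\label{ads}
Let $X\in\R^{2\times2}$ have eigenvalues $\alpha\pm i\theta$ with $0<\theta<\pi$. Let $m$ be a $C^1$ curve in $\GL^+(2,\R)$ with $m(0)=I$ and $m(1)\in e^X\SO(2)$. Then there is a $C^1$ function $\beta$ with $\beta(0)=0$ such that $b=me^{\beta J}$ ends at $e^X$, is homotopic to $t\mapsto e^{tX}$ with fixed endpoints, and satisfies
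\[
\int\tr(b^{-1}\dot b)^2\,dt\ge\tr X^2 .
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the scalar factor $\sqrt{\det m}$ contributes at least $2\alpha^2$ to the integral. We may therefore assume $\alpha=0$ and $\det m=1$.

Write $\xi=b^{-1}\dot b=S+aJ$, where $S$ is symmetric with eigenvalues $\pm s$, $s\ge0$. Then $\tr\xi^2=2(s^2-a^2)$. The function $s$ does not depend on $\beta$, while $a$ can be made any continuous function. The conditions on the endpoint and the homotopy class fix $\beta(1)$, that is, they fix the number $\bar a=\int a\,dt$. Our choice will be $a\equiv\bar a$. With $\ell=\int s\,dt$ it then suffices to prove
\begin{equation}\label{iso}
\bar a^2-\ell^2\le\theta^2 .
\end{equation}

We may assume $|\bar a|>\ell$ and, after conjugating by a reflection, $\bar a>\ell$. To prove \eqref{iso} we use a different choice, namely $a=\bar a(s+\varepsilon)/(\ell+\varepsilon)$ with $0<\varepsilon<\bar a-\ell$. Then $a>s$ and
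\begin{equation}\label{proper}
\int\sqrt{a^2-s^2}\,dt\ge\sqrt{\bar a^2-(\ell+\varepsilon)^2}.
\end{equation}
For $v\ne0$ we have $\det[bv,\dot bv]=\det[v,\xi v]\ge(a-s)|v|^2>0$, so $b(t)v$ turns strictly counterclockwise. By homotopy invariance its total turning angle is that of $e^{tX}v$. This is less than $\pi$, since $e^{tX}$ has no negative eigenvalue for $0\le t\le1$. Hence for $0<t\le 1$ the vector $b(t)v$ has turned by an angle in $(0,\pi)$, for every $v$. It follows that
\[
b=\cos\tau\,I+\sin\tau\,(S_1+a_1J),\qquad 0<\tau<\pi,\qquad a_1=\sqrt{1+s_1^2},
\]
where $S_1$ is symmetric with eigenvalues $\pm s_1$, $s_1\ge0$. Moreover $\tau(0+)=0$ and $\tau(1)=\theta$. Taking the trace of $\dot b=b\xi$ gives
\[
\dot\tau=a_1a-\tfrac12\tr(S_1S)\ge a_1a-s_1s\ge\sqrt{a^2-s^2}.
\]
Now integrate, use \eqref{proper}, and let $\varepsilon\to0$.
\end{proof}

\section{Preparation for the general matrix setting}\label{prep}

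\subsection{Energy and continuation}

The metric is complete, and $d(Z)^2$ is the minimum of the energy $E(\gamma)=\int g_\gamma(\dot\gamma,\dot\gamma)\,dt$ over curves from $I$ to $Z$. Formula \eqref{geod} for complex matrices follows from the real case, because $\GL(n,\C)$ is the fixed point set of an isometry of $\GL^+(2n,\R)$. Whenever a geodesic $\gamma_X$ is under discussion, $Y$ means $-\skw X/c$.

Suppose $\gamma=bu$ with $u$ unitary, and put $B=b^{-1}\dot b$ and $V=\dot uu^{-1}$. Then $\gamma^{-1}\dot\gamma=u^{-1}(B+V)u$. Since $\Re\tr B^2=\norm{\sym B}_F^2-\norm{\skw B}_F^2$ and $c(1+\omega)=\omega$, expanding the squares gives
\begin{equation}\label{identity}
g_\gamma(\dot\gamma,\dot\gamma)=\Re\tr B^2+c\norm V_F^2+(1+\omega)\norm{\skw B+cV}_F^2 .
\end{equation}
In particular,
\begin{equation}\label{energy}
E(\gamma_X)=\Re\tr X^2+c\norm Y_F^2 .
\end{equation}

We use standard facts on cut points \cite[Ch.~13]{doCarmo}. A point reached by two different shortest geodesics is a cut point. If a geodesic is shortest beyond one of its points, then that point is neither a cut point nor a conjugate point. Writing $\Exp X=\gamma_X(1)$, we obtain the following principle, in $G$ or in a covering group.
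\begin{itemize}
\item[(P)] Let $\Omega$ be an open set such that $\gamma_X$ is shortest beyond $t=1$ for each $X\in\Omega$. Then $\Exp$ maps $\Omega$ diffeomorphically onto an open set, and every boundary point of $\Exp\Omega$ is $\Exp X$ for some $X\in\partial\Omega$.
\end{itemize}
The last assertion holds because the distance from $I$ to $\Exp X$ bounds $X$ for $X\in\Omega$.

\subsection{The basic lower bound}

\begin{proposition}\label{lower}
Let $Z=e^XQ$ with $X\in\C^{n\times n}$ and $Q\in\U(n)$. Fix an orthonormal basis in which $X$ is upper triangular. Every $C^1$ curve $\gamma$ from $I$ to $Z$ in $\GL(n,\C)$ factors as $\gamma=bu$, where $u$ is a unitary curve from $I$ to $Q$, $\Im B_{jj}\equiv\Im X_{jj}$, and
\begin{equation}\label{remainder}
E(\gamma)\ge\Re\tr X^2+c\int\norm V_F^2\,dt+(1+\omega)\int\norm{\skw B+cV}_F^2\,dt .
\end{equation}
Consequently $d(Z)^2\ge\Re\tr X^2+c\norm{\log Q}_F^2$.
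\end{proposition}

\begin{proof}
Write $\gamma=b_0u_0$, with $u_0$ unitary and $b_0$ upper triangular with positive diagonal entries $e^{h_j(t)}$. This factorization is unique and $C^1$. Let $D=\diag(\Im X_{jj})$ and put $b=b_0e^{itD}$, $u=e^{-itD}u_0$.

The matrix $e^Xe^{-iD}$ is upper triangular with positive diagonal. By uniqueness $b(1)=e^X$, $u(1)=Q$ and $h_j(1)=\Re X_{jj}$. The matrix $B$ is upper triangular with diagonal entries $\dot h_j+i\Im X_{jj}$. Hence
\[
\int\Re\tr B^2\,dt=\sum_j\Big(\int\dot h_j^2\,dt-(\Im X_{jj})^2\Big)\ge\Re\tr X^2 ,
\]
and \eqref{remainder} follows from \eqref{identity}. Finally, the distance from $I$ to $Q$ in $\U(n)$, with the Frobenius metric, is $\norm{\log Q}_F$.
\end{proof}

Comparison with \eqref{energy} shows that
\begin{equation}\label{short}
\gamma_X\text{ is shortest on }[0,1]\text{ whenever }\norm Y_2\le\pi ,
\end{equation}
with no restriction on $\sym X$.

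\subsection{The polar factor along a geodesic}

\begin{lemma}\label{polar}
The polar factor $U(t)$ of $e^{tX}$ satisfies $\norm{\dot U}_2\le\norm{\skw X}_2$. Consequently $\phi(\Exp X)\ge(1-c)\norm Y_2$ whenever $\norm Y_2\le\pi$.
\end{lemma}

\begin{proof}
Write $e^{tX}=UP$, $\Xi=U^*\dot U$ and $A=\skw X$. Differentiation gives $\Xi P+\dot P=PX$, and therefore $\Xi P+P\Xi=PX-X^*P$. Since $X$ commutes with $UP$, we have $PXP^{-1}=U^*XU$. Thus
\[
P^2\Xi+2P\Xi P+\Xi P^2=2PAP+P(PXP^{-1}-P^{-1}X^*P)P=2P(A+U^*AU)P .
\]
In an eigenbasis of $P$, with eigenvalues $p_j$, this says that $\Xi$ is the entrywise product of $\frac12(A+U^*AU)$ with the matrix $\big(4p_jp_k/(p_j+p_k)^2\big)$. The latter has unit diagonal, and it is positive semidefinite because $(p_j+p_k)^{-2}=\int_0^\infty se^{-sp_j}e^{-sp_k}ds$. Entrywise multiplication by such a matrix does not increase the spectral norm \cite[Sec.~5.5]{HJ}. This proves the first claim.

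For unitary $Q$, the number $\phi(Q)$ is the largest real angle between $v$ and $Qv$. Hence $\phi$ is subadditive on $\U(n)$, and $\phi(U(1))\le c\norm Y_2$. The polar factor of $\Exp X$ is $U(1)e^Y$, and $\phi(e^Y)=\norm Y_2$. This gives the second claim.
\end{proof}

\section{The distance in arbitrary dimension}\label{general}

\begin{proof}[Proof of Theorem~\ref{thmn}]
For $Q\in K$ choose a complex logarithm $X$ of $ZQ^*$ with eigenvalues $\log\lambda_j(ZQ^*)$. The matrices $ZQ^*$ and $Q^*Z$ are similar, so Proposition~\ref{lower} gives \eqref{max}. The maximum exists because $\Re\log^2\lambda$ is continuous on $\C\setminus\{0\}$.

By \eqref{short}, principle (P) applies to $\Omega=\{X:\norm Y_2<\pi\}$. By Lemma~\ref{polar}, boundary points of $\Exp\Omega$ have polar angle at least $\rho_*$. The set $\{\phi<\rho_*\}$ is connected and contains $I$, so it lies in $\Exp\Omega$.

Let $Z=\Exp X$ with $X\in\Omega$. Then $\theta(X)\le c\norm Y_2<\pi$, so $X=\log(Ze^{-Y})$ and \eqref{eqY} holds. By \eqref{energy}, equality holds in \eqref{max} at $Q=e^Y$. Conversely, every solution of \eqref{eqY} with $\norm Y_2<\pi$ yields a preimage of $Z$ in $\Omega$, and there is only one.
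\end{proof}

\begin{proposition}\label{newton}
Fix $\omega$, $\rho<\rho_*$, and let $\phi(Z)\le\rho$. Newton's method for \eqref{eqY}, continued along $Z_s=U_pH^sU_p^{s-1}$, $0\le s\le1$, finds $Y$ to accuracy $\varepsilon$ in $\operatorname{poly}(n,\norm{\log H}_F)+O(\log\log\varepsilon^{-1})$ steps.
\end{proposition}

\begin{proof}
Bounds called polynomial are polynomial in $n$ and $\norm{\log H}_F$. We have $\phi(Z_s)\le\rho$, and $Z_s^{-1}\partial_sZ_s$ is polynomially bounded. The solutions $X_s,Y_s$ for $Z_s$ satisfy $\norm{Y_s}_2\le\rho/(1-c)<\pi$ by Lemma~\ref{polar}, and $\norm{\sym X_s}_F\le d(Z_s)$. Put $\mathcal G(Y,s)=\skw\log(Z_se^{-Y})+cY$ and
\begin{equation}\label{pf}
f(z)=\frac z2\coth\frac z2=1+\sum_{k\ge1}\frac{2z^2}{z^2+4\pi^2k^2}
=1+\sum_{k\ge1}\Big(2-\frac{2\pi k}{2\pi k-iz}-\frac{2\pi k}{2\pi k+iz}\Big).
\end{equation}
The derivative of $h\mapsto\log(e^Xh)$ at $h=I$ is $f(\ad X)+\frac12\ad X$.

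If $\norm{X-X_s}_F\le(1-c)\pi/2$, the operators $2\pi k\pm i\ad X$ have Hermitian part at least $(1-c)\pi k$. So $\norm{f(\ad X)}=O(1+\norm X_F^2)$ there. By integration, $h\mapsto\log(e^{X_s}h)$ is holomorphic and polynomially bounded on a ball of inverse polynomial radius about $I$. Cauchy's estimates now bound the first two derivatives of $\mathcal G$ polynomially, on a ball of inverse polynomial radius about $(Y_s,s)$.

It remains to invert $\partial_Y\mathcal G$ at a solution. A variation with $\delta(e^Y)=Ve^Y$ has $\delta Y=(f(\ad Y)-\frac12\ad Y)V$, so $\norm{\delta Y}_F=O(\norm V_F)$. Since $\skw[X,V]=-c[Y,V]$, the commutator terms cancel in $\delta\mathcal G$, and
\[
-\delta\mathcal G=\skw\big(f(\ad X)V\big)-cf(\ad Y)V .
\]
For an operator $T$ with $\sym T>0$ one has $\sym(T^{-1})\le(\sym T)^{-1}$. Applied to the last series in \eqref{pf}, this gives $\sym f(\ad X)\ge f(\ad\skw X)=f(c\ad Y)$. The eigenvalues of $\ad Y$ are $iy$ with $|y|<2\pi$, and $f(iy)=1-\sum_{k\ge1}a_ky^{2k}$ with $a_k>0$. Hence $f(icy)-cf(iy)\ge1-c$, and $\norm{\delta\mathcal G}_F\ge(1-c)\norm V_F$.

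Thus $(\partial_Y\mathcal G)^{-1}$ is bounded by a constant. It follows that Newton's method converges quadratically within an inverse polynomial radius of $Y_s$, and that $s\mapsto Y_s$ has a polynomial Lipschitz constant. Starting from $Y_0=0$, we may therefore use inverse polynomial increments in $s$, with one Newton step for each.
\end{proof}

\section{The real case in three dimensions}\label{three}

In $\SO(3)$ geodesics are shortest up to the angle $\pi$, but in its double cover they are shortest up to $2\pi$. We exploit this factor of two.

Let $S^3$ be the group of unit quaternions and $\mathcal R:S^3\to\SO(3)$ the covering. The universal cover $\widetilde G$ of $\GL^+(3,\R)$ consists of the pairs $(q,H)$, with $q\in S^3$ and $H$ positive definite, lying over $\mathcal R(q)H$. It contains $S^3$ as a subgroup. We write $\exp$ for its group exponential and $\tilde d$ for the distance from the identity. In this section $\Exp$ takes values in $\widetilde G$.

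Put $\psi(q)=2\arccos\Re q\in[0,2\pi]$. This function is subadditive, and $\psi(\exp Y)=\norm Y_2=\norm Y_F/\sqrt2$ for skew-symmetric $Y$ with $\norm Y_2\le2\pi$. A curve in $\SO(3)$ from $I$ whose lift ends at $q$ has length at least $\psi(q)$ in the spectral norm, and at least $\sqrt2\,\psi(q)$ in the Frobenius norm.

If $R$ is a half-turn, then $HR$ is similar to $H^{1/2}RH^{1/2}$, which is symmetric and indefinite. So a matrix with polar angle $\pi$ has a negative eigenvalue. Applying this to $e^{tX}$, we see that the quaternion $q_X$ of $\exp X$ satisfies
\begin{equation}\label{qX}
\Re q_X>0\ \text{ if }\theta(X)<\pi,\qquad \Re q_X\ge0\ \text{ if }\theta(X)\le\pi .
\end{equation}

\subsection{The lower bound on the cover}

\begin{proposition}\label{cover}
Let $X\in\R^{3\times3}$ with $\theta(X)<\pi$, and let $p\in S^3$. Then
\[
\tilde d(\exp(X)p)^2\ge\tr X^2+2c\,\psi(p)^2 .
\]
In particular, the lift of $\gamma_X$ is shortest on $[0,1]$ if $\theta(X)<\pi$ and $\norm Y_2<2\pi$.
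\end{proposition}

\begin{proof}
Let $\gamma$ be a smooth curve from $I$ whose lift ends at $\exp(X)p$. After conjugating by a rotation, we may assume that $X$ is upper triangular, or block upper triangular with a leading $2\times2$ block $X_1$ having nonreal eigenvalues. Write $\gamma=b_0u_0$, with $b_0$ upper triangular with positive diagonal and $u_0\in\SO(3)$.

In the first case put $b=b_0$. As in Proposition~\ref{lower}, $b(1)=e^X$ and $\int\tr B^2\,dt\ge\tr X^2$. The curve $b$ is homotopic to $e^{tX}$, because the triangular group is contractible.

In the second case $e^{-X}b_0(1)$ is a block triangular rotation with positive last entry, so it lies in $\SO(2)\oplus1$. Apply Lemma~\ref{ads} to $X_1$ and the leading block of $b_0$, and put $b=b_0(e^{\beta J}\oplus1)$. Then $b(1)=e^X$. The curve $b$ is homotopic to $e^{tX}$, because the identity component of the block triangular group deformation retracts onto its factor $\GL^+(2,\R)$. Now $\tr B^2$ is the sum of the contributions of the two diagonal blocks. Lemma~\ref{ads} and the Cauchy--Schwarz inequality give $\int\tr B^2\,dt\ge\tr X^2$.

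In both cases $u=b^{-1}\gamma$ is a curve in $\SO(3)$ whose lift ends at $p$. Hence $\int\norm V_F^2\,dt\ge2\psi(p)^2$, and \eqref{identity} gives the bound. The last claim follows from \eqref{energy}.
\end{proof}

\subsection{Choice of the sheet}

\begin{lemma}\label{sheet}
If $\Re q\ge0$, then $d(\mathcal R(q)H)=\tilde d(q,H)$. Every matrix with polar angle $\pi$ is a cut point.
\end{lemma}

\begin{proof}
Inversion preserves the distance from the identity, by left-invariance. So do the isometries $Z\mapsto Z^{-T}$ and $Z\mapsto Q^TZQ$ for $Q\in\SO(3)$. The same holds for their lifts to $\widetilde G$. Since $U_p^TZ^TU_p=U_p^TH$, we obtain $\tilde d(q,H)=\tilde d(\bar q,H)$. In particular,
\begin{equation}\label{mirror}
\tilde d(q,H)=\tilde d(-q,H)\qquad\text{if }\Re q=0 .
\end{equation}
Now let $\Re q\ge0$. Any curve from the identity to $(-q,H)$ passes through a point $(q',H')$ with $\Re q'=0$. Replace the part before this point by a shortest curve to $(-q',H')$, and apply the deck transformation to the remaining part. By \eqref{mirror}, the result is a curve to $(q,H)$ that is no longer than the original. This proves the first claim.

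If $\Re q=0$, shortest geodesics to $(q,H)$ and to $(-q,H)$ project to two different shortest geodesics to $\mathcal R(q)H$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}

By Proposition~\ref{cover}, principle (P) applies in $\widetilde G$ to
\[
\widetilde\Omega=\{X:\theta(X)<\pi,\ \norm Y_2<2\pi\}.
\]
Let $Z=\mathcal R(q)H$ with $\Re q>0$, so that $\psi(q)=\phi(Z)<\pi$. Assume that $\mu_c\le\mu$ or that \eqref{extra} holds.

\emph{Step 1: $(q,H)\in\Exp\widetilde\Omega$.} We have $(1,H)=\Exp(\log H)\in\Exp\widetilde\Omega$. Move the quaternion from $1$ to $q$ along the shortest arc. If the claim fails, some point $(q',H)$ on the way equals $\Exp X$ with $X\in\partial\widetilde\Omega$. Put $\phi'=\psi(q')\le\phi(Z)$. From $q'=q_X\exp Y$ and \eqref{qX} we get
\begin{equation}\label{Ybound}
\norm Y_2\le\phi'+\psi(q_X)\le\phi'+\pi<2\pi .
\end{equation}
Therefore $\theta(X)=\pi$, and so $\pi\le c\norm Y_2<2\pi c$. This is impossible if $\mu_c\le\mu$.

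If $\mu_c>\mu$, we contradict both alternatives in \eqref{extra}. First, Lemma~\ref{polar} gives $\psi(q_X)\le c\norm Y_2$. Hence $\phi'\ge(1-c)\norm Y_2\ge\pi/\omega$.

Second, let $l_j=\log\sigma_j(Z)$. The matrix $e^X$ has the same singular values as $Z$ and acts as a negative scalar on a plane. By the Courant--Fischer theorem this scalar is $-e^{l_2}$. So $X$ has the eigenvalues $l_2\pm i\pi$ and $l_1+l_3-l_2$, which gives
\[
\tr X^2=\norm{\log H}_F^2-2(l_1-l_2)(l_2-l_3)-2\pi^2 .
\]
Apply Proposition~\ref{cover} with $p=q'$ and the symmetric matrix $\mathcal R(q')(\log H)\mathcal R(q')^T$. Together with \eqref{energy} it yields
\[
\norm{\log H}_F^2+2c\phi'^2\le\tilde d(q',H)^2\le\tr X^2+2c\norm Y_2^2 .
\]
By \eqref{Ybound}, $(l_1-l_2)(l_2-l_3)\le2c\pi\phi'-(1-c)\pi^2<2\pi^2$. This completes Step~1.

\emph{Step 2: the cut locus.} Let $(q,H)=\Exp X$ with $X\in\widetilde\Omega$. The lift of $\gamma_X$ is shortest slightly beyond $t=1$, and there its quaternion still has positive real part. By Lemma~\ref{sheet}, $\gamma_X$ is shortest in $G$ beyond $t=1$. So $Z$ is not a cut point. Together with the second part of Lemma~\ref{sheet}, this proves (a).

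\emph{Step 3: the formula.} An admissible $R$ is not a half-turn, so $R=\mathcal R(w)$ with $\Re w>0$. Put
\[
X=U_p\log(HR)U_p^T,\qquad p=q\bar w .
\]
Then $e^X\mathcal R(p)=Z$, and $e^X$ has the polar factor $U_pRU_p^T$. By \eqref{qX}, $q_X=qw\bar q$, and hence $\exp(X)p=(q,H)$. The argument of the arccosine in \eqref{F} is $\Re p$. Thus
\[
F_Z(R)=\tr X^2+2c\,\psi(p)^2\le d(Z)^2
\]
by Proposition~\ref{cover} and Lemma~\ref{sheet}. For the geodesic of Step~2, define $R$ by $e^Y=U_pR^T$. This $R$ is admissible and reproduces $X$, with $p=\exp Y$. By \eqref{energy} it gives equality.

Now let $R$ be any admissible rotation. Since $\Re w>0$ and $\Re q>0$, we have $p\ne-1$. So $p=\exp Y'$ with $\norm{Y'}_2<2\pi$, and $F_Z=\tr X^2+c\norm{Y'}_F^2$ is smooth. Replacing $p$ by $\exp(sV)p$, with $V$ skew-symmetric, replaces $e^X$ by $e^Xe^{-sV}$. The derivative of $F_Z$ at $s=0$ is
\[
-2\tr(XV)+2c\langle Y',V\rangle=2\langle\skw X+cY',V\rangle .
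\]
At a critical point, therefore, $Y'=-\skw X/c$. This means that $X\in\widetilde\Omega$ and $\Exp X=(q,H)$. By (P) there is only one such $X$, and $X$ determines $R$. This proves (b) for $\phi(Z)<\pi$. The formula extends to $\phi(Z)=\pi$ by continuity, since for fixed $H$ the function $F_Z$ depends continuously on $q$, uniformly in $R$.

Finally, let $\mu_c>\mu$ and $X=\pi J\oplus0$. Then $\gamma_X(t)$ is a rotation by $t\pi/\omega$, and $\gamma_X$ is shortest on $[0,1]$ by Proposition~\ref{cover} and Lemma~\ref{sheet}. For a symmetric traceless $2\times2$ matrix $S$ we have $e^{\pi J+\varepsilon S}=-I+O(\varepsilon^2)$, while this perturbation leaves $Y$ unchanged. So $\gamma_X(1)$ is a conjugate point, and hence a cut point. \qed

\section{Sharpness and computational hardness}\label{sharp}

Let $n=2m$, and partition matrices into $2\times2$ blocks. Let $\Lambda$ be the traceless block diagonal matrix with blocks $(\frac{m+1}2-j)I_2$, $j=1,\dots,m$. In the next lemma $C$ depends only on $\omega$.

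\begin{lemma}\label{upper}
Let $Y$ be real skew-symmetric with $\norm Y_2\le\pi$. Let $\Theta$ be the block diagonal part of $cY$, and let $X_0=T\Lambda-\Theta$ with $T\ge Cn$. Then, in $\GL^+(n,\R)$,
\[
d(e^{X_0}e^Y)^2\le\tr X_0^2+c\norm Y_F^2+Cn/T .
\]
\end{lemma}

\begin{proof}
Let $N$ be the strictly block upper triangular part of $-2cY$. Then $\skw(X_0+N)=-cY$ and $\norm N_F^2\le2\pi^2n$. The matrix $X_0$ is normal, and eigenvalues of different blocks differ by at least $T$. So $[X_0,M]=N$ has a strictly block upper triangular solution with $\norm M_F\le\norm N_F/T\le\frac12$.

Let $\chi$ be the piecewise linear function that vanishes at $0$ and $1$ and equals $1$ on $[1/T,1-1/T]$. Use the curve $\gamma=bu$ with $b=e^{tX_0}(I+\chi M)$ and $u=e^{tY}$. It has the required endpoints, and
\[
B=X_0+(I+\chi M)^{-1}(\chi N+\dot\chi M),\qquad \tr B^2=\tr X_0^2,\qquad V=Y .
\]
The norm $\norm{B-X_0-N}_F$ is at most $2\norm N_F^2/T$ on $[1/T,1-1/T]$, and at most $5\norm N_F$ elsewhere. Since $\skw B+cV=\skw(B-X_0-N)$, the claim follows from \eqref{identity}.
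\end{proof}

We need two anticommuting orthogonal complex structures on $\R^4$. Let $J_0=J\oplus J$, and let $J_1$ be the skew-symmetric matrix with $J_1e_1=e_3$, $J_1e_2=-e_4$, $J_1e_3=-e_1$, $J_1e_4=e_2$. The diagonal blocks of $J_1$ vanish.

\subsection{Cut points just beyond the critical angle}

Take $n=4$ and $Y=\pi(\cos\delta\,J_0+\sin\delta\,J_1)$ with small $\delta>0$. Then $e^Y=-I$ and $\Theta=c\pi\cos\delta\,J_0$. Thus
\[
e^{X_0}e^Y=e^{T\Lambda+\phi J_0},\qquad \phi=\pi(1-c\cos\delta)<\rho .
\]
The curve $t\mapsto e^{t(T\Lambda+\phi J_0)}$ is a geodesic with polar angle $t\phi$ and energy $T^2\norm\Lambda_F^2+4\omega\phi^2$. This energy exceeds $\tr X_0^2+c\norm Y_F^2$ by $4\pi^2(1+\omega)c^2(1-\cos\delta)^2$, which is positive and independent of $T$. By Lemma~\ref{upper}, the geodesic is not shortest on $[0,1]$ for large $T$, so it contains a cut point. For $n>4$ we append an identity block. This proves Theorem~\ref{thmhard}(a).

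\subsection{NP-hardness}

We reduce from positive one-in-three satisfiability, which is NP-complete \cite[LO4]{GJ}. An instance is a family of three-element sets $\mathcal C\subset\{1,\dots,k\}$. The question is whether some $x\in\{\pm1\}^k$ satisfies $\sum_{i\in\mathcal C}x_i=-1$ for every $\mathcal C$.

\paragraph{Construction.}
Fix a small rational $\delta>0$, depending only on $\omega$ and $\rho$. Implied constants may depend on $\omega$ and $\delta$, but not on the instance. Put $r=4k$ and
\[
\Gamma(x)=\bigoplus_{i=1}^k(\cos\delta\,J_0+x_i\sin\delta\,J_1).
\]
For $x\in\{\pm1\}^k$ this matrix is orthogonal and skew-symmetric.

A \emph{test} is a triple $(p,q,\beta)\in\R^r\times\R^r\times\R$. A real skew-symmetric $\Gamma$ passes it if $q^T\Gamma p=\beta$. We take the following tests:
\begin{itemize}
\item[(i)] $(e_j,e_l,\Gamma(0)_{lj})$ for all $j<l$, except the pairs $(4i-3,4i-1)$ and $(4i-2,4i)$;
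\item[(ii)] $\big(\sum_{i\in\mathcal C}e_{4i-3},\ \sum_{i\in\mathcal C}e_{4i-1},\ -\sin\delta\big)$ for every $\mathcal C$;
\item[(iii)] $(e_j+e_l,0,0)$ for all $j\le l$;
\item[(iv)] $(v,0,0)$ for every column $v$ of $(\tau I-\Sigma)^{1/2}$, where $\Sigma$ is the sum of $pp^T+qq^T$ over (i)--(iii) and $\tau=\tr\Sigma$.
\end{itemize}
In all of these, multiply $p$ and $q$ by $\sin\delta/\sqrt\tau$, and multiply $\beta$ by the square of this number. Then put the $2k$ tests
\[
(\cos\delta\,e_{2j-1},\ \cos\delta\,e_{2j},\ \cos^3\delta),\qquad j=1,\dots,2k,
\]
at the front of the list. If $x$ solves the instance, then $\Gamma(x)$ passes every test.

Call the resulting tests $(p_j,q_j,\beta_j)$, $j=1,\dots,m$, and let $n=2m$. Note that $\tau\le3n$. Let $W\in\R^{n\times r}$ have the rows $p_1^T,q_1^T,\dots,p_m^T,q_m^T$. By construction $W^TW=I$. Define
\[
Q=I-2WW^T,\qquad \Theta=c\pi\bigoplus_{j=1}^m\beta_jJ,\qquad X_0=T\Lambda-\Theta,\qquad Z=e^{X_0}Q,
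\]
and put $L=\tr X_0^2+c\pi^2r$.

Then $Z\in\SL(n)$, and its polar factor is $e^{-\Theta}Q$. In the spectral norm, $W$ is within $O(\delta)$ of $\big[\begin{smallmatrix}I\\0\end{smallmatrix}\big]$, and $\Theta$ is within $O(\delta)$ of $c\pi(J\oplus\dots\oplus J)\oplus0$ with $2k$ blocks $J$. The constants in these two estimates are absolute. So the polar factor is within $O(\delta)$ of $e^{\rho_*J}\oplus\dots\oplus e^{\rho_*J}\oplus I$. We fix $\delta$ so small that $\phi(Z)<(\rho+\rho_*)/2$.

\paragraph{A solution gives a short curve.}
If $x$ solves the instance, put $Y=\pi W\Gamma(x)W^T$. Then $e^Y=Q$ and $\norm Y_F^2=\pi^2r$. The $j$th diagonal block of $Y$ is $\pi(q_j^T\Gamma(x)p_j)J=\pi\beta_jJ$. Lemma~\ref{upper} gives
\begin{equation}\label{yes}
d(Z)^2\le L+Cn/T .
\end{equation}

\paragraph{A short curve gives a solution.}
Suppose that a smooth curve from $I$ to $Z$, real or complex, has energy at most $L+\eta^2$. Here $\eta=\eta_0n^{-2}$ with a small constant $\eta_0$. The matrix $X_0$ is diagonal in the basis $f_j^\pm=(e_{2j-1}\mp ie_{2j})/\sqrt2$, and the imaginary parts of its eigenvalues are $\mp c\pi\beta_j$. Apply Proposition~\ref{lower} in this basis. As $\norm{\log Q}_F^2=\pi^2r$, we obtain a unitary curve $u$ from $I$ to $Q$ with
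\begin{equation}\label{near}
\int\norm{\dot u}_F^2\,dt-\pi^2r=O(\eta^2),\qquad \int\big|(f_j^\pm)^*Vf_j^\pm\mp i\pi\beta_j\big|^2dt=O(\eta^2).
\end{equation}

We first show that $V$ is almost constant. Let $\Pi=I-WW^T$ and $w=uW$. Then $w(1)=-w(0)$ and $\norm w_F^2\equiv r$. Expand $w$ in the frequencies $\pm\pi,\pm3\pi,\dots$, and write
\[
w=W_1\cos\pi t+W_2\sin\pi t+\hat w ,
\]
where $\hat w$ contains the frequencies of modulus at least $3\pi$. Parseval's identity gives
\[
\int\norm{\dot u}_F^2\,dt-\pi^2r\ge\frac89\int\norm{\dot{\hat w}}_F^2\,dt+\int\norm{\dot u\Pi}_F^2\,dt .
\]
Since $\hat w(1)=-\hat w(0)$ and $u(0)=I$, both $\hat w$ and $u\Pi-\Pi$ are $O(\eta)$, uniformly in $t$.

Write $\approx$ for equality up to $O(\eta)$ in the Frobenius norm. The matrix $w(t)$ has orthonormal columns, which are orthogonal to the range of $u(t)\Pi$. At $t=0$ we get $W_1\approx W$. At $t=\frac12$ we get $W_2\approx W\Gamma$ with $\Gamma^*\Gamma\approx I$, where $\Gamma=W^TW_2$. At $t=\frac14$ we get $\Gamma+\Gamma^*\approx0$. Replacing $\Gamma$ by $\skw\Gamma$, we may assume that $\Gamma$ is skew-Hermitian with $\Gamma^2\approx-I$.

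Now $V=\dot ww^*+\dot u\Pi u^*$. Up to $O(\eta)$ in $L^2$, this equals
\[
\pi W(-\sin\pi t\,I+\cos\pi t\,\Gamma)(\cos\pi t\,I-\sin\pi t\,\Gamma)W^T\approx\pi W\Gamma W^T .
\]
Apart from the error terms, all matrices multiplied here have bounded spectral norm, so the constants do not depend on $n$.

Write $\Gamma=\Gamma_a+i\Gamma_s$, with $\Gamma_a$ real skew-symmetric and $\Gamma_s$ real symmetric. Since $W^Tf_j^\pm=(p_j\mp iq_j)/\sqrt2$, the second part of \eqref{near}, taken for both signs, gives
\[
q_j^T\Gamma_ap_j=\beta_j+O(\eta),\qquad p_j^T\Gamma_sp_j+q_j^T\Gamma_sq_j=O(\eta).
\]
When the scaling of the tests is undone, the errors become $O(n\eta)$.

By (iii), all entries of $\Gamma_s$ are $O(n\eta)$. By (i), $\Gamma_a$ agrees with $\Gamma(0)$ up to $O(n\eta)$, except in the excluded positions and their transposes. Put $y_i=(\Gamma_a)_{4i-1,4i-3}$. Column $4i-3$ of $\Gamma$ has norm $1+O(\eta)$, so
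\[
\cos^2\delta+y_i^2=1+O(n\eta+n^3\eta^2).
\]
Hence $y_i=x_i\sin\delta+O(\eta_0)$ for some $x_i\in\{\pm1\}$. Test (ii) now gives $\sum_{i\in\mathcal C}x_i=-1+O(\eta_0)$. The left side is an integer, so $x$ solves the instance if $\eta_0$ is small enough.

\paragraph{The gap.}
Choose an integer $T=O(n^5)$ with $Cn/T\le\eta^2/2$. By \eqref{yes}, solvable instances have $d(Z)^2\le L+\eta^2/2$. Unsolvable instances have $d(Z)^2>L+\eta^2$. Since $L=O(n^{13})$, the gap in $d(Z)$ is at least a constant times $n^{-10.5}$.

We have $\norm{\log H}_F=T\norm\Lambda_F=O(n^7)$, and $Z$ and $L$ can be computed to polynomially many digits in polynomial time. Round $Z$ to a rational matrix and rescale one row so that the determinant is exactly $1$. With polynomially many digits, this changes $d$ and $\phi$ by at most $2^{-n}$. For large $n$, an approximation of $d$ to within $n^{-11}$ therefore decides the instance. This proves Theorem~\ref{thmhard}(b). \qed

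\section{Conclusion and outlook}\label{conclusion}

The distance from $Z$ to the rotation group comes from minimizing a logarithmic expression over rotations. We have seen that the distance to a single rotation comes from maximizing one, so that every trial rotation certifies a lower bound. For $\mu_c\le\mu$ this settles the distance, the shortest geodesics and the cut locus on $\SL(3)$ and $\GL^+(3,\R)$. In general dimension it settles them up to the polar angle $\pi\mu/(\mu+\mu_c)$, beyond which the problem is NP-hard.

Two cases are left open. For $n=3$ and $\mu_c>\mu$ we have not determined the distance where both conditions in \eqref{extra} fail. For each fixed $n\ge4$ we have found the smallest polar angle that the cut locus approaches, but not the cut locus itself. It would also be interesting to know whether the hardness persists for matrices of bounded condition number.

\end{document}
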